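\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem~\ref{main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\zk}{\mathcal Z_{\mathcal K}}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{Subvarieties of generic moment-angle manifolds}
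\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Complex moment-angle manifolds are compact, usually non-K\"ahler
manifolds built from complete simplicial fans. Panov, Ustinovskiy
and Verbitsky showed that, for a weakly normal fan and a generic
complex structure, every proper subvariety of positive dimension
lies in a proper coordinate submanifold. Their argument passes
through a transverse K\"ahler form and K\"ahler models of Moishezon
varieties.

We give a short proof which uses neither. Its ingredients are the
residue theorem on a curve, a Jacobian determinant and a Laurent
expansion. It applies to all complete simplicial fans of positive
dimension, and needs only one of the three generic conditions of the
original statement.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Subvarieties of non-K\"ahler manifolds}
A projective manifold has subvarieties of every dimension through
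every point, whereas a general compact complex manifold may have
almost none. (By a \emph{subvariety} we mean an irreducible closed
analytic subset.) The only proper subvarieties of a generic complex
torus are its points. A Hopf surface defined by a diagonal
contraction of~$\C^2$ with multiplicatively independent eigenvalues
contains just two curves, the images of the coordinate axes.

Both examples belong to the family of \emph{complex moment-angle
manifolds}. Such a manifold is a quotient $\zk=U(\sK)/C$, where
$U(\sK)\subset\C^m$ is an open set determined by a complete
simplicial fan in an $n$-dimensional space~$N_\R$, and
$C\cong\C^\ell$ is a group of diagonal matrices. For normal fans of
polytopes these complex structures were found by Bosio and
Meersseman~\cite{BM}, building on~\cite{Me}. The general
construction is due to Panov and Ustinovskiy~\cite{PU} and to
Tambour~\cite{Ta}. Setting some of the coordinates equal to zero
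gives finitely many \emph{coordinate submanifolds} of~$\zk$, and one
asks whether a generic $\zk$ has any other subvarieties of positive
dimension.

\subsection{Transverse K\"ahler forms}
The established approach to this question uses an exact semipositive
$(1,1)$-form whose kernel is tangent to a canonical
$\ell$-dimensional foliation $\cF$ on~$\zk$. By the Stokes formula,
such a form prevents subvarieties of positive dimension from being
transverse to~$\cF$. Loeb and Nicolau~\cite{LN} used this method for
$\ell=1$, and Meersseman~\cite{Me} extended it to higher~$\ell$ in
the polytopal case.

The main theorem of Panov, Ustinovskiy and
Verbitsky~\cite[Theorem~4.18]{PUV} states that each proper
subvariety of positive dimension lies in a proper coordinate
submanifold. It has four hypotheses, in which $A\colon\R^m\to N_\R$
and $\varPsi\colon\C^\ell\to\C^m$ are the linear maps defining the
fan and the group~$C$:
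\begin{itemize}
\item[(a)] $\Ker A$ lies in no rational hyperplane;
\item[(b)] $\Ker A\cap\Q^m=0$;
\item[(c)] $\varPsi$ is generic in the sense of
Definition~\ref{generic} below;
\item[(d)] the fan is \emph{weakly normal}, that is, it subdivides
the normal fan of an $n$-dimensional polytope.
\end{itemize}
The polytope in~(d) is used to construct a transverse K\"ahler form
on a dense open set. The form is then integrated over K\"ahler
modifications of subvarieties of Fujiki class~$\mathcal C$, and the
result is applied to a minimal subvariety by means of Moishezon's
theorem. Ustinovskiy~\cite{Us} carried the same argument over to
manifolds with a maximal torus action. Convexity is inherent in this
method: by Ishida~\cite{Is}, the foliation is transversely K\"ahler
on the whole manifold only in the polytopal case. Results free of
convexity assumptions are available for divisors and meromorphic
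functions, see~\cite[Theorem~4.15]{PUV} and~\cite{Th}.

\subsection{Curves, flows and the main theorem}
We prove the following statement without using a $(1,1)$-form or the
foliation.

\begin{maintheorem}
Let $\zk$ be the complex moment-angle manifold given by a complete
simplicial fan of dimension $n\ge1$ and a generic map~$\varPsi$.
Then every subvariety $Y\subsetneq\zk$ of positive dimension lies in
a proper coordinate submanifold.
\end{maintheorem}

This contains \cite[Theorem~4.18]{PUV}. Indeed, the hypothesis
on~$\varPsi$ is~(c), and (b) implies $n\ge1$, since $\Ker A=\R^m$
when $n=0$.

For the proof, take a subvariety $Y$ of least positive dimension
among those which meet the open orbit of~$(\C^\times)^m$. The
residues and periods of a logarithmic $1$-form show that $Y$ is not
a curve. Its Gauss map is then constant, for otherwise a Jacobian
determinant would cut out a smaller subvariety. So $Y$ is preserved
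by a diagonal flow. Following this flow in both directions, we
obtain two nonnegative real vectors whose flows preserve $Y$ and
whose sum lies in~$\Ker A$. For generic~$\varPsi$, this forces $Y$
to be invariant under all of~$(\C^\times)^m$.

The plan of combining a minimal subvariety, a map to a Grassmannian
and the stabiliser is taken from~\cite{PUV}, where the map records
the tangent directions of $Y$ along~$\cF$. We use the whole tangent
space, as in the classical theory of subvarieties of complex
tori~\cite[\S10]{Ue}; compare also~\cite{OVV} for minimal
subvarieties of Oeljeklaus--Toma manifolds. The argument with
periods in Lemma~\ref{curves} is the classical one behind the
Jacobian of a curve. Lemma~\ref{realpart} is a variant of the known
principle that invariance under a diagonal contraction implies
invariance under its absolute value, which is used for Hopf and
Vaisman manifolds in~\cite{OV}. The new point is that the residue
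theorem, together with this principle applied in two opposite
directions of the fan, replaces both the transverse K\"ahler form
and the bimeromorphic geometry.

Section~2 fixes the notation. The whole proof of Theorem~\ref{main}
is in Section~3. Section~4 contains three complements on which that
proof does not depend: a description of all subvarieties for
generic~$\varPsi$, the theorem of~\cite{PUV} on Fujiki
class~$\mathcal C$ subvarieties with assumption~(d) removed, and a
verification that generic maps exist.

\section{Basic constructions}

Let $\sK$ be a simplicial complex on $[m]=\{1,\ldots,m\}$, where
$m\ge1$. One-element subsets need not belong to~$\sK$. Let
$A\colon\R^m\to N_\R\cong\R^n$ be a linear map, let
$a_1,\ldots,a_m$ be the images of the standard basis vectors, and
let $A_\C$ be the complexification of~$A$. For $I\subset[m]$ put
\[
  \R^I_\ge=\{\lambda\in\R^m\colon \lambda_k\ge0\text{ for }k\in I,\
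  \lambda_k=0\text{ for }k\notin I\}.
\]
We assume throughout that $m-n=2\ell$ is even and that $\sK$ and $A$
define a \emph{complete simplicial fan}. This means that the vectors
$a_k$, $k\in I$, are linearly independent for each $I\in\sK$, and
that the relative interiors of the cones $A(\R^I_\ge)$, $I\in\sK$,
form a partition of~$N_\R$.

\begin{construction}[complex moment-angle manifold]\label{zk}
Set
\[
  U_I=\{z\in\C^m\colon z_k\ne0\text{ for }k\notin I\},\qquad
  U(\sK)=\bigcup_{I\in\sK}U_I.
\]
For $v\in\C^m$, the element
$e^v=(e^{v_1},\ldots,e^{v_m})\in(\C^\times)^m$ acts on these sets
by coordinatewise multiplication. Let $\varPsi\colon\C^\ell\to\C^m$
be a complex linear map, with image~$\fc$, such that taking real
parts gives an isomorphism $\fc\to\Ker A$. Then
\begin{equation}\label{lin}
  \Re\fc=\Ker A,\qquad \fc\cap\R^m=\fc\cap i\R^m=0,\qquad
  \Ker A_\C=\fc\oplus\overline\fc.
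\end{equation}
By~\cite[Theorem~3.3]{PU}, the group $C=\exp\fc\cong\C^\ell$ acts
freely and properly on $U(\sK)$, and the quotient $\zk=U(\sK)/C$ is
a compact complex manifold. It is connected, and the projection
$q\colon U(\sK)\to\zk$ is a holomorphic principal $C$-bundle.
\end{construction}

The \emph{coordinate submanifolds} of $\zk$ are
\[
  \mathcal Z_I=\{z\in U(\sK)\colon z_k=0\text{ for }k\in I\}/C,
  \qquad I\in\sK.
\]
(In~\cite{PUV} they are written $\mathcal Z_{\sK_J}$, with
$J=[m]\setminus I$.) The complement of the proper coordinate
submanifolds is the open orbit of $(\C^\times)^m$,
\begin{equation}\label{orbit}
  O=(\C^\times)^m/C\cong\C^m/(\fc+2\pi i\Z^m).
\end{equation}
If a subvariety $Y$ meets $O$, then $Y\cap O$ is dense in~$Y$. We
denote by $\xi_v$ the holomorphic vector field on $\zk$ with
flow~$e^{tv}$. It depends only on the class of $v$ modulo~$\fc$, and
$v\mapsto\xi_v(y)$ is an isomorphism $\C^m/\fc\to T_y\zk$ for each
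$y\in O$.

A subspace of $i\R^m$ is \emph{rational} if it is spanned by vectors
from~$i\Q^m$. The next definition is the generic condition
of~\cite[Lemma~4.17]{PUV}.

\begin{definition}\label{generic}
The map $\varPsi$ is \emph{generic} if no proper complex subspace
$L\subsetneq\C^m$ has all three of the following properties:
\begin{itemize}
\item[(i)] $\fc\subset L$;
\item[(ii)] $\overline\fc\cap L\ne0$;
\item[(iii)] $L\cap i\R^m$ is rational.
\end{itemize}
\end{definition}

When (i) holds, the last formula in~\eqref{lin} shows that (ii) is
equivalent to
\begin{itemize}
\item[(ii$'$)] $L\cap\Ker A_\C\ne\fc$.
\end{itemize}

We shall use two textbook theorems of Cartan (see~\cite{GR}). The
ideal sheaf of an analytic set is coherent. A closed analytic subset
of a Stein manifold is the common zero set of a family of global
holomorphic functions. The second theorem will be applied only to
$U_I\cong\C^{|I|}\times(\C^\times)^{m-|I|}$.

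\section{Curves, vector fields and analytic subsets}

\subsection{Curves}

\begin{lemma}\label{curves}
If $n\ge1$ and $\varPsi$ is generic, then no one-dimensional
subvariety of $\zk$ meets~$O$.
\end{lemma}

\begin{proof}
Suppose that such a curve exists, and let the compact Riemann
surface $S$ be its normalisation. The map $S\to\zk$ has local
holomorphic lifts $(z_1,\ldots,z_m)$ to $U(\sK)$, in which no $z_k$
vanishes identically. Two lifts differ by a holomorphic factor with
values in~$C$, so
\[
  \theta=\Bigl(\frac{dz_1}{z_1},\ldots,\frac{dz_m}{z_m}\Bigr)
  \bmod\fc
\]
is a well-defined meromorphic $1$-form on $S$ with values
in~$\C^m/\fc$. It is nonzero because the map is not constant. Its
residue at a point is the class of the vector of vanishing orders of
$z_1,\ldots,z_m$. By the residue theorem, the sum of these
nonnegative vectors lies in $\fc\cap\R^m=0$, so all of them are
zero. Hence $\theta$ is holomorphic and $S$ maps into~$O$.
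By~\eqref{orbit}, the periods of $\theta$ are classes of vectors
from $2\pi i\Z^m$.

Let $L\supsetneq\fc$ be the smallest complex subspace such that
$\theta$ takes values in $L/\fc$, and let $Q$ be the real span of
$L\cap2\pi i\Z^m$. Then $L=\fc+Q$. Otherwise there would be a
nonzero complex linear function $\varphi$ on $L/\fc$ whose real part
vanishes on all the periods, and $\Re\int\varphi(\theta)$ would be a
nonconstant harmonic function on~$S$.

It follows from~\eqref{lin} that $L\cap i\R^m=Q$ is rational and
that $\Re L=\Ker A$. Since $iL=L$, the latter gives
$L\subset\Ker A_\C$. Thus $L$ satisfies (i), (ii$'$) and~(iii), and
it is proper because $n\ge1$. This contradicts genericity.
\end{proof}

\subsection{The Gauss map}
For a subvariety $Y\subset\zk$, put
\[
  L_Y=\{v\in\C^m\colon e^{tv}Y=Y\text{ for all }t\in\C\}.
\]
This is a complex subspace containing~$\fc$.

\begin{lemma}\label{gauss}
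Let $Y$ be a subvariety of dimension $d\ge1$ which meets~$O$. Then
$L_Y\ne\fc$, or $Y$ contains a subvariety of dimension $d-1$ which
meets~$O$.
\end{lemma}

\begin{proof}
To a smooth point $y\in Y\cap O$ assign the $d$-dimensional space
\[
  \gamma(y)=\{v\in\C^m/\fc\colon\xi_v(y)\in T_yY\}.
\]
If $\gamma$ is constant, then some field $\xi_v$ with $v\notin\fc$
is tangent to $Y$ at all these points. The analytic subset
$\{(t,y)\colon e^{tv}y\in Y\}$ of the irreducible space $\C\times Y$
then has interior points, so it is the whole space. Hence
$v\in L_Y$.

Now suppose that $\gamma(y)\ne\gamma(y')$. Choose a basis
$v_1,\ldots,v_r$ of a complement to $\gamma(y')$ in $\C^m/\fc$, with
$v_1\in\gamma(y)$. Define a closed analytic subset $P\subset Y$ by
the local equations
\[
  \det\bigl(\xi_{v_j}f_k\bigr)_{1\le j,k\le r}=0,
\]
where $f_1,\ldots,f_r$ run through a finite set of local generators
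of the ideal sheaf of~$Y$. By the Leibniz rule, $P$ does not depend
on the choice of generators. Near a smooth point of $Y$ we may take
exactly $r$ generators. There $P$ is given by a single equation,
which says that $\xi_{v_1},\ldots,\xi_{v_r}$ are linearly dependent
modulo~$TY$. So $y\in P$ and $y'\notin P$. As $Y$ is irreducible,
any component of $P$ through $y$ has dimension $d-1$.
\end{proof}

\subsection{Real parts of flows}

\begin{lemma}\label{realpart}
Let $Y$ be a subvariety which meets $O$, and let $v\in L_Y$. If
$\Re v\in\R^I_\ge$ for some $I\in\sK$, then $\Re v\in L_Y$.
\end{lemma}

\begin{proof}
Write $v=\lambda+i\mu$ with $\lambda$ and $\mu$ real, and put
$W=q^{-1}(Y)\cap U_I$. Let $f$ be a holomorphic function on $U_I$
vanishing on~$W$. It has an absolutely convergent Laurent expansion
$\sum c_\alpha z^\alpha$, with $\alpha_k\ge0$ for $k\in I$. Since
$\lambda\in\R^I_\ge$, the weights $\langle\alpha,\lambda\rangle$
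take only finitely many values below any bound. List these values as
$r_0<r_1<\cdots$, and write $f=\sum_jf_j$, where $f_j$ is the sum of
the terms of weight~$r_j$. For $z\in W$ and real $t\le0$ we have
$e^{tv}z\in W$, so
\[
  0=e^{-r_0t}f(e^{tv}z)
   =f_0(e^{it\mu}z)+\sum_{j\ge1}e^{(r_j-r_0)t}f_j(e^{it\mu}z).
\]
The last sum, if nonempty, is bounded in absolute value by
$e^{(r_1-r_0)t}\sum|c_\alpha z^\alpha|$. Let $t\to-\infty$ along a
sequence for which $e^{it\mu}\to(1,\ldots,1)$; such a sequence
exists because the torus $\T^m=\exp(i\R^m)$ is a compact group. In
the limit we get $f_0(z)=0$.

Repeating the argument with $f-f_0$, and so on, we see that every
$f_j$ vanishes on~$W$. Therefore
$f(e^{t\lambda}z)=\sum_je^{r_jt}f_j(z)=0$ for all $z\in W$ and
$t\in\C$. Since $U_I$ is Stein, $W$ is the common zero set of such
functions~$f$. So $e^{t\lambda}$ preserves~$W$, and hence preserves
$Y$, which is the closure of~$q(W)$.
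\end{proof}

\subsection{General subvarieties}

\begin{theorem}\label{main}
Let $\zk$ be the complex moment-angle manifold given by a complete
simplicial fan of dimension $n\ge1$ and a generic map~$\varPsi$.
Then every subvariety $Y\subsetneq\zk$ of positive dimension lies in
a proper coordinate submanifold.
\end{theorem}

\begin{proof}
A subvariety disjoint from $O$ lies in a proper coordinate
submanifold, by irreducibility. So let $Y$ have the least positive
dimension among the subvarieties meeting~$O$. It suffices to show
that $Y=\zk$. We have $\dim Y\ge2$ by Lemma~\ref{curves}, so
Lemma~\ref{gauss} and minimality provide a vector
$v\in L_Y\setminus\fc$.

We check that $L_Y$ has properties (i), (ii$'$) and~(iii). The first
is clear. By the identity theorem, it is enough to take real $t$ in
the definition of~$L_Y$. Hence $L_Y\cap i\R^m$ is the Lie algebra of
the closed subgroup of $\T^m$ preserving~$Y$, and is rational. This
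gives~(iii).

If $A_\C v=0$, then (ii$'$) holds. Otherwise, replacing $v$ by $iv$
if necessary, we may assume that $x=A(\Re v)\ne0$. Since the fan is
complete,
\[
  x=A\lambda^+,\quad -x=A\lambda^-\qquad\text{for some }
  \lambda^\pm\in\R^{I^\pm}_\ge,\ I^\pm\in\sK.
\]
As $\Re\fc=\Ker A$, the vector $\lambda^\pm$ is the real part of an
element of $\pm v+\fc\subset L_Y$. By Lemma~\ref{realpart}, both
$\lambda^+$ and $\lambda^-$ belong to~$L_Y$. They are nonnegative
and nonzero, so $\lambda^++\lambda^-$ is a nonzero real vector in
$L_Y\cap\Ker A$. It is not in $\fc$, by~\eqref{lin}, so (ii$'$)
holds in this case too.

Genericity now gives $L_Y=\C^m$. Thus $Y$ contains the dense
orbit~$O$, and $Y=\zk$.
\end{proof}

\section{Complements}

\subsection{Coordinate submanifolds}\label{coord}
Let $I\in\sK$ and $J=[m]\setminus I$, and let $p\colon\C^m\to\C^J$
be the projection. The link of $I$ and the images of the vectors
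$a_k$, $k\in J$, in $N_\R/\R\langle a_k\colon k\in I\rangle$ define
the quotient fan, a complete simplicial fan of dimension $n-|I|$.
Since the $a_k$ with $k\in I$ are independent, $p$ maps $\Ker A$
isomorphically onto the space of linear relations among these
images. So $\mathcal Z_I$ is the complex moment-angle manifold given
by the quotient fan and the map $p\circ\varPsi$. For $|I|=n$ it is a
compact complex torus.

\begin{corollary}\label{all}
If $\varPsi$ is generic, then every subvariety $Y\subset\zk$ of
positive dimension is a coordinate submanifold or lies in one of the
tori $\mathcal Z_I$ with $|I|=n$.
\end{corollary}

\begin{proof}
Let $\mathcal Z_I$ be the smallest coordinate submanifold
containing~$Y$. If $L\subset\C^J$ satisfies (i)--(iii) for
$p(\fc)$, then $p^{-1}(L)$ satisfies them for~$\fc$. Hence
$p\circ\varPsi$ is generic. If $|I|<n$, Theorem~\ref{main} applies
to $\mathcal Z_I$ and gives $Y=\mathcal Z_I$.
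\end{proof}

In particular, if these tori have no proper subvarieties other than
points, then all subvarieties of positive dimension are coordinate.
This is~\cite[Corollary~4.19]{PUV}, without its hypotheses on the
intermediate coordinate submanifolds.

\subsection{K\"ahler subvarieties}
The leaves of the foliation $\cF$ are the orbits of the group
$\exp(\Ker A_\C)$ in~$\zk$. The next result was proved for weakly
normal fans in~\cite[Theorem~4.11]{PUV}. Here neither the fan nor
$\varPsi$ is restricted.

\begin{theorem}
The image of a holomorphic map from a compact connected K\"ahler
manifold $M$ to $\zk$ lies in a leaf of~$\cF$. In particular, so
does every subvariety of Fujiki class~$\mathcal C$.
\end{theorem}

\begin{proof}
By Subsection~\ref{coord} we may pass to a coordinate submanifold
and assume that the image meets~$O$. Each coordinate $z_k$ is a
section of a line bundle on $\zk$ associated with the principal
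bundle~$q$. This line bundle is topologically trivial, since $C$ is
contractible. The zero divisor of $z_k$ on $M$ is therefore
homologous to zero, so it has zero volume and is empty. Hence $M$
maps into~$O$.

The function $A(\log|z_1|,\ldots,\log|z_m|)$ is well defined and
pluriharmonic on~$O$, so it is constant on~$M$. On a local lift of
$M$ it is the real part of the holomorphic function
$A_\C(\log z_1,\ldots,\log z_m)$, which is thus locally constant.
So $M$ maps into a single leaf locally, and hence globally.
\end{proof}

\subsection{Existence of generic maps}
The subspaces $\fc$ allowed in Construction~\ref{zk} form an open
subset of the Grassmannian of $\ell$-planes in~$\Ker A_\C$. For
completeness we include a version of the dimension count
from~\cite{PUV} which justifies the word ``generic''.

\begin{proposition}[{\cite[Lemma~4.17]{PUV}}]
If $\Ker A$ lies in no rational hyperplane, then $\varPsi$ is
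generic for all $\fc$ outside a countable union of proper algebraic
subsets of the Grassmannian.
\end{proposition}

\begin{proof}
Let $L\subsetneq\C^m$ satisfy (i)--(iii). Then $L\cap\overline L$ is
a proper subspace defined over~$\Q$. So
$E=L\cap\overline L\cap\Ker A_\C$ is a proper subspace of
$\Ker A_\C$, and it belongs to a countable list independent
of~$\fc$. By~\eqref{lin} and~(i), we have
$E=(\fc\cap\overline L)\oplus(\overline\fc\cap L)$. Thus
$\dim E=2s$ and $\dim(\fc\cap E)=s$, where $0<s<\ell$. A general
$\ell$-plane meets $E$ in dimension $\max(0,2s-\ell)<s$, so each $E$
confines $\fc$ to a proper algebraic subset.
\end{proof}

\end{document}
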